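# A short proof that knot contact homology detects torus knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordon and Lidman proved that degree zero knot contact homology detects every torus knot. To separate torus knots with the same product $pq$, they rely on two papers of Cornwell on augmentations and the stable $A$-polynomial. We replace that theory by one tensor product, one determinant and a pair of companion matrices. The whole proof takes about a page. Beyond the algebraic description of the invariant and textbook facts, it uses only the Burde–Zieschang theorem on centres of knot groups.

## 1. Introduction

Let $\widetilde{HC}_0(K)$ be the fully noncommutative degree zero knot contact homology, with $U=1$, of an oriented knot $K\subset\mathbb R^3$. It is a ring with two distinguished commuting units $\mu$ and $\lambda$. As in [GL], an isomorphism is a ring isomorphism sending $\mu$ to $\mu$ and $\lambda$ to $\lambda$.

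**Theorem** (Gordon–Lidman [GL, Theorem 1]). *Let $K$ be an oriented knot and $T_{p,q}$ the $(p,q)$-torus knot. If $\widetilde{HC}_0(K)\cong\widetilde{HC}_0(T_{p,q})$, then $K$ is isotopic to $T_{p,q}$.*

### Previous work

The only proof I know of is the original one. After setting aside the unknot by a theorem of Ng [N1], it has two steps.

1. The element $\mu^{pq}\lambda$ is central in the group of $K$, so $K=T_{p',q'}$ with $p'q'=pq$ by Burde–Zieschang. Centrality is deduced from the absence of zero-divisors in the group ring, which follows from theorems of Howie–Short and Higman. Gordon and Lidman remark that injectivity of multiplication by $1-\mu$ would suffice.
2. Torus knots with the same product $pq$ have different invariants. This step quotes two results of Cornwell. One is that every augmentation with $\mu\neq1$ comes from an irreducible "KCH representation", so that the invariant determines the stable $A$-polynomial [C2, Theorem 1.2 and Corollary 1.5]. The other is the computation of that polynomial for all torus knots [C1, Theorem 1.3].

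Shende [S] and Ekholm–Ng–Shende [ENS] later proved that the conormal torus, and an enhanced version of knot contact homology, are complete knot invariants. These results start from more data than $\widetilde{HC}_0(K)$ and do not give the theorem. Hock and Shadrin [HS] recently determined the augmentation curves of torus knots without setting $U=1$, which is far more than detection requires.

### What is new

Most of the work behind the original proof lies in the results quoted in step 2. Our contribution is a direct proof of that step, in Section 3. We read off $\min(|p|,|q|)$ from the largest possible value of $|\varepsilon(\mu)|$, where $\varepsilon$ ranges over suitably normalised homomorphisms to $\mathbb C$.

The main point is that the invariant is a subring of the group ring. Passing from $\varepsilon$ to a representation of the knot group is therefore just extension of scalars. There is no action to construct by hand, no irreducibility to prove, and no variety or polynomial to compute.

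| Ingredient in [GL] | Replacement here |
|---|---|
| Correspondence between augmentations and KCH representations [C2] | A tensor product |
| Stable $A$-polynomial of torus knots [C1] | A determinant and two companion matrices |
| No zero-divisors, or injectivity of $1-\mu$ | Comparison of one coefficient |

No result of [GL], [C1] or [C2] is assumed. The separate theorem of [GL] on cabled and composite knots is not treated here.

**Credit.** The use of the centre is Gordon and Lidman's idea. The treatment of the unknot follows [CELN]. The relation between augmentations and representations in which $1-\mu$ has rank one is due to Ng [N2] and Cornwell [C1, C2], and the restriction to a line used below appears in [C2]. Our dimension bound is a variant of an argument in [C1], and our determinant relation is visible in the factors of Cornwell's polynomial. The companion matrices are Levelt's device from the theory of hypergeometric groups; see [BH, §3].

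## 2. Background

Let $G_K$ be the group of $K$, with meridian $\mu$ and Seifert longitude $\lambda$. These elements commute, and $\lambda$ lies in the commutator subgroup. If $K$ is nontrivial, they form a basis of a subgroup $\mathbb Z^2$, by the Loop Theorem. We use three further facts, all of which are also used in [GL].

**(A) The invariant** [CELN, Proposition 1.4 and §2.4]. For nontrivial $K$, the ring $\widetilde{HC}_0(K)$ is isomorphic, preserving $\mu$ and $\lambda$, to the subring $R_K\subset\mathbb ZG_K$ generated by
$$\mu^{\pm1},\qquad \lambda^{\pm1},\qquad (1-\mu)g\quad(g\in G_K).$$
For the unknot, $(1-\mu)(1-\lambda)=0$ in $\widetilde{HC}_0$. The appendix recalls how (A) follows from the usual skein presentation.

**(B) Centres** [BZ1]. A nontrivial knot whose group has nontrivial centre is a torus knot.

**(C) Torus knot groups** [BZ2, Chapter 3]. Every nontrivial oriented torus knot is isotopic to some $T_{p,q}$ with $p,q$ coprime and $2\le p<|q|$. Choose integers $a,b$ with $aq-bp=1$. The group of $T_{p,q}$ and its meridian are
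$$G=\langle x,y\mid x^p=y^q\rangle,\qquad \mu=x^ay^{-b},$$
and the centre of $G$ is generated by
$$z=x^p=y^q=\mu^{pq}\lambda .$$

Note that $x$ and $\mu$ generate $G$. Indeed, the subgroup they generate contains $y^q=x^p$ and $y^b=\mu^{-1}x^a$, and $\gcd(b,q)=1$.

## 3. Recovering $p$

In this section $2\le p<|q|$, the notation is that of (C), and $R=R_{T_{p,q}}$. Ring homomorphisms are unital.

**Lemma.** *Let $V$ be an $n$-dimensional complex representation of $G$ on which $z$ acts as the scalar $2^{pq}$. Then $|\det\mu|=2^n$. If moreover $(1-\mu)V$ is contained in a line $L$, then $\mu$ acts on $L$ by a scalar of modulus $2^n$.*

*Proof.* Since $\lambda$ is a product of commutators, $\det\lambda=1$. Hence $(\det\mu)^{pq}=\det z=2^{npq}$, which gives the first claim. If $(1-\mu)V\subset L$, then $\mu$ preserves $L$ and acts trivially on $V/L$. So it acts on $L$ by $\det\mu$. ∎

**Proposition.** *Among ring homomorphisms $\varepsilon\colon R\to\mathbb C$ with $\varepsilon(z)=2^{pq}$, the largest value of $|\varepsilon(\mu)|$ is $2^p$.*

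*Proof.* **Upper bound.** Let $\varepsilon$ be such a homomorphism. We may assume $\varepsilon(\mu)\ne1$. Make $\mathbb C$ a left $R$-module through $\varepsilon$, and put
$$V=\mathbb ZG\otimes_R\mathbb C,\qquad v=1\otimes1 .$$
Then $V$ is a complex representation of $G$, spanned by the vectors $gv$ for $g\in G$, and $rv=\varepsilon(r)v$ for all $r\in R$. Since $z$ is central, it acts on $V$ as $2^{pq}$. Since $(1-\mu)g\in R$ for every $g$,
$$(1-\mu)V\subset\mathbb Cv .$$
Also $v\neq0$. Indeed, the map $w\otimes c\mapsto\varepsilon\big((1-\mu)w\big)\,c$ is well defined because $\varepsilon$ is multiplicative, and it sends $v$ to $1-\varepsilon(\mu)\ne0$.

Let $W$ be the span of $v,xv,\dots,x^{p-1}v$. It is preserved by $x$, because $x^p$ is a scalar. It is preserved by $\mu$, because it contains $(1-\mu)V$. Being finite-dimensional, it is preserved by their inverses too, and hence by $G$. So $V=W$, and $\dim V\le p$. The Lemma, with $L=\mathbb Cv$, gives
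$$|\varepsilon(\mu)|=2^{\dim V}\le 2^p .$$

**The bound is attained.** Let $\zeta_1,\dots,\zeta_p$ be the $p$-th roots of unity. Let $\eta_1,\dots,\eta_p$ be distinct $|q|$-th roots of unity, which exist since $p<|q|$. The matrices
$$X=2^q\operatorname{diag}(\zeta_1,\dots,\zeta_p),\qquad Y=2^p\operatorname{diag}(\eta_1,\dots,\eta_p)$$
satisfy $X^p=Y^q=2^{pq}I$. These equations persist if we conjugate $X$ and $Y$ separately.

Since $\gcd(a,p)=\gcd(b,q)=1$, each of $X^a$ and $Y^b$ has $p$ distinct eigenvalues. After conjugating, we may therefore assume that both are companion matrices, so that both send $e_i$ to $e_{i+1}$ for $1\le i<p$. In particular, $Y^b-X^a$ has rank at most one.

Let $G$ act on $\mathbb C^p$ by $x\mapsto X$ and $y\mapsto Y$. Then $1-\mu$ acts as $(Y^b-X^a)Y^{-b}$, and this is nonzero because $|\det\mu|=2^p$ by the Lemma. So its image $L$ is a line.

This line is preserved by $\mu^{\pm1}$ and $\lambda^{\pm1}$, which commute with $1-\mu$. It is also preserved by each $(1-\mu)g$, whose image is $L$. Thus $R$ acts on $L$ through a homomorphism $\varepsilon\colon R\to\mathbb C$. We have $\varepsilon(z)=2^{pq}$, and $|\varepsilon(\mu)|=2^p$ by the Lemma. ∎

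## 4. Proof of the theorem

By (A), the element $(1-\mu)(1-\lambda)$ vanishes for the unknot. It is nonzero for every other knot, since $1,\mu,\lambda,\mu\lambda$ are then distinct group elements. So if either $K$ or $T_{p,q}$ is trivial, both are.

We may now assume that both knots are nontrivial and that $2\le p<|q|$. By (A), there is an isomorphism $R_{T_{p,q}}\cong R_K$ preserving $\mu$ and $\lambda$.

The element $\mu^{pq}\lambda$ is central in $R_{T_{p,q}}$, so the element $z=\mu^{pq}\lambda$ of $G_K$ is central in $R_K$. For any $g\in G_K$, it commutes with $(1-\mu)g$:
$$zg-z\mu g=gz-\mu gz\qquad\text{in }\mathbb ZG_K .$$
Since $\mu\neq1$, each side is a difference of two distinct group elements. Comparing the terms with coefficient $+1$ gives $zg=gz$.

Thus $z\ne1$ is central in $G_K$. By (B) and (C), $K$ is a torus knot $T_{p',q'}$ with $2\le p'<|q'|$, and $\mu^{pq}\lambda$ is a power of $\mu^{p'q'}\lambda$. As $\mu,\lambda$ form a basis of $\mathbb Z^2$, this forces $pq=p'q'$.

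The isomorphism therefore matches the homomorphisms considered in the Proposition for the two knots, and it preserves their values on $\mu$. Hence $2^p=2^{p'}$. So $p=p'$, and then $q=q'$, including its sign. ∎

**Example.** The knots $T_{2,15}$, $T_{3,10}$ and $T_{5,6}$ all have central element $\mu^{30}\lambda$. The Proposition assigns them the values $4$, $8$ and $32$.

## Appendix. From the skein relations to (A)

This appendix is not needed for the proof. It shows that citing (A) amounts only to citing the standard presentation of the invariant.

By [CELN, Theorem 1.2, Proposition 1.3 and §2.2], $\widetilde{HC}_0(K)$ is the cord algebra of $K$. Homotopy classes of framed cords are elements of $G_K$. So this ring is generated by commuting units $\mu,\lambda$ and symbols $[g]$ for $g\in G_K$, subject to
$$[1]=1-\mu,\qquad \alpha[g]=[\alpha g],\qquad [g]\alpha=[g\alpha],\qquad [g][h]=[gh]-[g\mu h],$$
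where $\alpha\in\{\mu,\lambda\}$. For the unknot, the longitude is trivial in $G_K$, so $(1-\mu)(1-\lambda)=[1]-[\lambda]=0$.

Now let $K$ be nontrivial. Sending $\mu\mapsto\mu$, $\lambda\mapsto\lambda$ and $[g]\mapsto(1-\mu)g$ respects the relations and defines a surjection onto $R_K$.

By the relations, any word containing a bracket is a linear combination of brackets, and $\mu^i\lambda^j-\mu^{i+1}\lambda^j=[\mu^i\lambda^j]$. So every element has the form $\sum_j c_j\lambda^j+[w]$ with $c_j\in\mathbb Z$ and $w\in\mathbb ZG_K$, where the bracket is extended linearly.

Suppose that its image $\sum_j c_j\lambda^j+(1-\mu)w$ is zero. The cosets $\langle\mu\rangle\lambda^j$ are distinct, and summing coefficients over each of them gives $c_j=0$. Then $w=\mu w$. Since $w$ has finite support and $\mu$ has infinite order, $w=0$. So the surjection is an isomorphism.
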